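\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\lpoa}{\mathrm{LPoA}}
\newcommand{\calG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf The efficiency of the Kelly mechanism with budgets:\\ a proof by a single deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the allocation of a divisible resource to strategic users who have concave valuations and private budgets. Caragiannis and Voudouris [Mathematics of Operations Research, 2021] proved that the liquid price of anarchy of the Kelly mechanism is exactly $2$, and that no mechanism for $n$ users does better than $2-1/n$. Their upper bound rests on a characterization of worst-case games. A recent proof by Kim Thang uses linear programming duality and the Karush--Kuhn--Tucker conditions instead. We give a one-paragraph proof that needs none of these and takes no derivatives. If the optimal liquid welfare exceeds the current liquid welfare plus the revenue, then some user can afford to top up her bid in proportion to her optimal share, and gains by doing so. The argument also works for many resources. We include the lower bounds, as well as a short direct proof of the formula of Caragiannis and Voudouris for general mechanisms.
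\end{abstract}

\section{Introduction}\label{sec:intro}
A natural way to share a divisible resource, such as the capacity of a link, is to collect money from the users and split the resource in proportion to what they paid. This is the mechanism of \citet{K97}. Each user chooses her payment, or \emph{signal}, so as to maximize her value for what she receives minus what she pays. \citet{JT04} showed that, for concave valuations, the pure Nash equilibria of the resulting game attain at least $3/4$ of the optimal social welfare.

This guarantee disappears when users have budgets, since a user with a high value may be unable to pay. The usual benchmark is then the \emph{liquid welfare} \citep{DPL14,ST13}, in which the value of a user counts only up to her budget. The worst ratio between the optimal liquid welfare and that of an equilibrium is the \emph{liquid price of anarchy}, or $\lpoa$ \citep{AFGR17}.

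\citet{CV21} proved that the $\lpoa$ of the Kelly mechanism is $2$ and that this is almost optimal among all mechanisms. For the upper bound, they divide the players into three classes, pass to a game with affine valuations and new budgets, and track how this changes the contribution of each player to the equilibrium and to the optimum. The result is a formula that applies to any mechanism, which they then evaluate for Kelly.

The only other proof of the bound of $2$ that we know is due to \citet{KT26}, and it extends to many resources and to value-maximizing bidders. It formulates a configuration linear program over discretized allocations and builds a dual solution from the Karush--Kuhn--Tucker (KKT) conditions of the players. The feasibility and the cost of this solution are then checked case by case.

\paragraph{Our results and techniques.}
We prove the upper bound directly from the definition of equilibrium (Theorem~\ref{thm:kelly}). The idea is as follows. Let $\dd$ be the equilibrium allocation, $S$ the sum of the signals, and $\xx$ an optimal allocation. If every player $i$ added $tx_i$ to her signal, the allocation would become the weighted average $(S\dd+t\xx)/(S+t)$. A player who does this \emph{alone} faces less competition, so she receives at least her part of that average. By concavity, she then collects at least a $t/(S+t)$ fraction of what she would gain from $\xx$. If the total gain in liquid welfare exceeds $S+t$, this is profitable for some player. Since gains in liquid welfare are capped by budgets, that player can automatically afford it. Hence the loss at equilibrium is at most $S$, which in turn is at most the liquid welfare of the equilibrium.

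The proof examines one deviation of one player. It involves no auxiliary game, linear program, first-order condition or case distinction, and the valuations need not be differentiable.

To make the account complete, we also prove the two lower bounds. Their constructions are already short and are due to \citet{CV16,CV21}. Finally, we show that the general formula of \citet{CV21}, from which they obtain their bounds for other mechanisms, follows from summing one tangent inequality per player. Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
\small
\begin{tabular}{l l l l}
\toprule
Statement & Earlier proof & Here & Argument \\
\midrule
$\lpoa\geq 2-1/n$ in general & [CV, Theorem 3.1] & Theorem~\ref{thm:all} & known construction \\
$\lpoa\leq 2$ for Kelly & [CV, Lemmas 4.1, 4.2, Theorem 5.1] & Theorem~\ref{thm:kelly} & one deviation \\
$\lpoa\geq 2$ for Kelly & \citet{CV16} & Theorem~\ref{thm:tight} & known example \\
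General formula & [CV, Lemmas 4.1--4.3] & Theorem~\ref{thm:formula} & tangent inequalities \\
Many resources & \citet{KT26} & Theorem~\ref{thm:many} & one deviation \\
\bottomrule
\end{tabular}
\caption{The statements proved in this paper. CV stands for \citet{CV21}.}
\label{tab:results}
\end{table}

\paragraph{Other related work.}
Deviations built from an optimal allocation are a standard tool for proportional allocation. They were used with budgets by \citet{ST13}, \citet{CV16} and \citet{CST16}, and for the Trading Post mechanism by \citet{BGM17}. With budgets they led to the bound $2.618$ \citep{CST16}, which holds for more general equilibrium concepts. In those arguments the player \emph{replaces} her signal with a new one; here she keeps it and \emph{adds} to it.

Bounding the optimum by the equilibrium liquid welfare plus the revenue is a familiar pattern from autobidding \citep{ABM19}. For the Kelly mechanism, the corresponding inequality for a single player appears in the dual feasibility proof of \citet{KT26}, where it is derived for value maximizers from the KKT conditions. Our contribution is the elementary way of reaching it. Without budgets, linearizing the valuations at equilibrium goes back to \citet{JT04}, and short analyses are given by \citet{CSS13} and \citet{CFS26}. Section~\ref{sec:general} applies this idea to valuations capped by budgets.

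\paragraph{Roadmap.}
Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:lower} contains the lower bound for all mechanisms. The new proof for the Kelly mechanism is in Section~\ref{sec:kelly}, which depends only on Section~\ref{sec:prelim}. Section~\ref{sec:general} treats general mechanisms. Section~\ref{sec:extensions} discusses open problems and the extension to many resources.

\section{Definitions and notation}\label{sec:prelim}
One unit of a resource is shared among $n\geq 2$ players. An \emph{allocation} is a vector $\xx\in\R^n_{\geq0}$ with $\sum_i x_i\leq 1$. A \emph{mechanism} $M$ maps each vector of signals $\sss\in\R^n_{\geq0}$ to an allocation $g(\sss)$ and to payments $p(\sss)\in\R^n_{\geq 0}$. A player with signal zero receives nothing and pays nothing.

Player $i$ has a non-decreasing concave \emph{valuation} $v_i:[0,1]\to\R_{\geq0}$, where $v_i(0)>0$ is allowed, and a \emph{budget} $c_i\in[0,+\infty]$. Her utility is $v_i(g_i(\sss))-p_i(\sss)$ if $p_i(\sss)\leq c_i$, and $-\infty$ otherwise. An \emph{equilibrium} of this game is a signal vector at which no player can increase her utility by changing only her own signal. We write
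\[
w_i(z)=\min\{v_i(z),c_i\}
\qquad\text{and}\qquad
\LW(\xx)=\sum_i w_i(x_i)
\]
for the \emph{capped value} of player $i$ and the \emph{liquid welfare} of $\xx$. The \emph{liquid price of anarchy} $\lpoa(M)$ is the supremum of $\LW(\xx)/\LW(g(\sss))$ over all games induced by $M$, their equilibria $\sss$, and all allocations $\xx$. We read $0/0$ as $1$.

The signal zero guarantees non-negative utility. So, at an equilibrium $\sss$ with allocation $\dd=g(\sss)$, no player pays more than her value or her budget:
\begin{equation}\label{eq:pay}
p_i(\sss)\leq w_i(d_i)\qquad\text{for every player } i.
\end{equation}

The \emph{Kelly mechanism} charges $p_i(\sss)=s_i$ and allocates $g_i(\sss)=s_i/S$, where $S=\sum_j s_j$. It allocates nothing if $S=0$. In either case, $s_i=S\,g_i(\sss)$.\footnote{\citet{CV21} waive the payment when only one signal is positive, and they consider only equilibria with at least two positive signals. At such vectors, every unilateral deviation gives the deviator the same utility under both conventions. Our results therefore hold under theirs as well.}

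\section{A lower bound for all mechanisms}\label{sec:lower}
We begin with the bound against which the Kelly mechanism is measured. The construction is that of \citet{CV21}. It starts from an equilibrium of the game in which all players have valuation $v_i(z)=z$ and infinite budgets. As they do implicitly, we assume in this section that this game has an equilibrium.

\begin{theorem}\label{thm:all}
Every $n$-player mechanism $M$ has $\lpoa(M)\geq 2-1/n$.
\end{theorem}

\begin{proof}
Let $\sss$ be an equilibrium of the game just described, let $\dd=g(\sss)$, and choose a player $j$ with $d_j\leq 1/n$. Give every player $i\neq j$ the new valuation $d_i+z$ and the budget $d_i$. Adding a constant does not change her preferences, and by~\eqref{eq:pay} she can still afford $s_i$. So $\sss$ remains an equilibrium.

In the new game, the capped value of each player $i\neq j$ is the constant $d_i$. Hence $\LW(\dd)=\sum_i d_i\leq1$, while giving the whole resource to $j$ increases the liquid welfare by $1-d_j\geq 1-1/n$.
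\end{proof}

\section{The Kelly mechanism}\label{sec:kelly}
We now give the main proof. It shows that an equilibrium loses no more liquid welfare than the mechanism collects in payments.

\begin{theorem}\label{thm:kelly}
Let $\sss$ be an equilibrium of the Kelly mechanism, with allocation $\dd$ and total signal $S$. Then every allocation $\xx$ satisfies
\[
\LW(\xx)\;\leq\;\LW(\dd)+S\;\leq\;2\,\LW(\dd).
\]
\end{theorem}

\begin{proof}
The second inequality is the sum of~\eqref{eq:pay} over all players. Suppose that the first one fails, and pick $t>0$ with $\LW(\xx)>\LW(\dd)+S+t$. Since $\sum_i x_i\leq1$, some player $i$ has
\begin{equation}\label{eq:gap}
w_i(x_i)>w_i(d_i)+(S+t)\,x_i .
\end{equation}
In particular, $x_i>0$ and $w_i(d_i)<c_i$, so $w_i(d_i)=v_i(d_i)$. Let this player raise her signal by $tx_i$. She can afford it, because \eqref{eq:pay} and~\eqref{eq:gap} give $s_i+tx_i<w_i(x_i)\leq c_i$. Her signal becomes $Sd_i+tx_i$ and the total signal is at most $S+t$, so she receives a fraction of at least
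\[
\frac{S}{S+t}\,d_i+\frac{t}{S+t}\,x_i .
\]
As $v_i$ is non-decreasing and concave, her value rises by at least $\frac{t}{S+t}\bigl(v_i(x_i)-v_i(d_i)\bigr)$, which exceeds $tx_i$ by~\eqref{eq:gap}. Her payment rises by only $tx_i$, so $\sss$ is not an equilibrium.
\end{proof}

The matching lower bound is a rescaled form of an example of \citet{CV16}.

\begin{theorem}\label{thm:tight}
For every $n\geq2$, the Kelly mechanism has liquid price of anarchy exactly $2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:kelly}. For the lower bound, let $\epsilon\in(0,1)$ and $\sss=(\epsilon,1-\epsilon,0,\dots,0)$. Players $i\in\{1,2\}$ have valuations $v_i(z)=z/(1-s_i)$ and budgets $c_1=+\infty$ and $c_2=1-\epsilon$. All other players have valuation zero.

If we ignore her budget, the utility of player $i\in\{1,2\}$ is concave in her signal $y$. Its derivative is $(y+1-s_i)^{-2}-1$, which vanishes at the affordable signal $y=s_i$. So $\sss$ is an equilibrium, and its liquid welfare is $\frac{\epsilon}{1-\epsilon}+1-\epsilon$. Exchanging the fractions of the two players gives liquid welfare $2-\epsilon$. The ratio tends to $2$ as $\epsilon\to0$.
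\end{proof}

Theorems~\ref{thm:all} and~\ref{thm:tight} together form the main result of \citet{CV21}.

\section{An upper bound for general mechanisms}\label{sec:general}
The previous section bypasses the structural lemmas of \citet{CV21}. Since those lemmas also serve to analyze other mechanisms, we give them a direct proof here.

In this section only, we adopt the regularity assumptions of that paper. Valuations are differentiable, and permuting the signals permutes the allocation and the payments. Equilibria are taken from the set $\X_n$ of vectors with at least two positive signals. For $\sss\in\X_n$, both $g_i$ and $p_i$ are strictly increasing and differentiable in the signal of player $i$, and $\partial g_i/\partial s_i>0$. Define
\[
\lambda_i(\sss)=\frac{\partial p_i(\sss)/\partial s_i}{\partial g_i(\sss)/\partial s_i},
\qquad
P_i(\sss)=\sum_{k\neq i}p_k(\sss),
\qquad
R_i(\sss)=\frac{P_i(\sss)+\lambda_i(\sss)}{P_i(\sss)+\lambda_i(\sss)\,g_i(\sss)} .
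\]
Thus $\lambda_i(\sss)$ is the marginal price that player $i$ faces, and $P_i(\sss)>0$ is the total payment of the others.

\begin{lemma}\label{lem:tangent}
For every equilibrium $\sss\in\X_n$, with allocation $\dd$, there is a player $j$ such that $\LW(\xx)\leq R_j(\sss)\,\LW(\dd)$ for all allocations $\xx$.
\end{lemma}

\begin{proof}
Set $a_i=v_i'(d_i)$ if $v_i(d_i)<c_i$, and $a_i=0$ otherwise. By concavity in the first case, and because $w_i(d_i)=c_i$ in the second,
\begin{equation}\label{eq:tangent}
w_i(z)\leq w_i(d_i)+a_i(z-d_i)\qquad\text{for all } z\in[0,1].
\end{equation}
Moreover, $0\leq a_i\leq\lambda_i(\sss)$. Indeed, a player with $v_i(d_i)<c_i$ has unspent budget by~\eqref{eq:pay}, so the right derivative of her utility, $a_i\,\partial g_i/\partial s_i-\partial p_i/\partial s_i$, is non-positive.

Let $j$ maximize $a_j$. Summing~\eqref{eq:tangent} at $z=x_i$ gives $\LW(\xx)-\LW(\dd)\leq a_j(1-d_j)$. Using~\eqref{eq:tangent} at $z=0$ for player $j$, and~\eqref{eq:pay} for the others, gives $\LW(\dd)\geq P_j(\sss)+a_jd_j$. Therefore
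\[
\frac{\LW(\xx)}{\LW(\dd)}\leq 1+\frac{a_j(1-d_j)}{P_j(\sss)+a_jd_j}.
\]
The right-hand side is non-decreasing in $a_j$, and it equals $R_j(\sss)$ at $a_j=\lambda_j(\sss)$.
\end{proof}

The affine games of \citet{CV21} are now needed only for tightness. For $\sss\in\X_n$, let $\calG(\sss)$ be the game in which player $1$ has valuation $\lambda_1(\sss)z$ and an infinite budget, and each player $i\geq2$ has valuation $\lambda_i(\sss)z+p_i(\sss)$ and budget $p_i(\sss)$.

\begin{theorem}\label{thm:formula}
Under the assumptions of this section, $\lpoa(M)\leq\sup_{\sss\in\X_n}R_1(\sss)$. Equality holds if every $\sss\in\X_n$ is an equilibrium of $\calG(\sss)$. This is the case whenever each $g_i$ is concave and each $p_i$ is convex in the signal of player $i$.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:tangent} by renaming player $j$ as player $1$. In $\calG(\sss)$, the capped value of each player $i\geq2$ is the constant $p_i(\sss)$. So giving the whole resource to player $1$ yields exactly $R_1(\sss)$ times the liquid welfare of $g(\sss)$, which proves the second claim. For the third, the utility of player $i$ in $\calG(\sss)$, ignoring her budget, is concave in her signal. Its derivative vanishes at $s_i$ by the definition of $\lambda_i(\sss)$, and she can afford $s_i$.
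\end{proof}

\section{Open problems and possible extensions}\label{sec:extensions}
The proof of Theorem~\ref{thm:kelly} hardly depends on there being a single resource. Suppose that $m$ resources are sold by separate Kelly mechanisms. Player $i$ submits a signal $s_{ir}$ for each resource $r$, pays $p_i=\sum_r s_{ir}$, and receives a vector of fractions $d_i=(d_{ir})_r$. Her valuation $v_i:[0,1]^m\to\R_{\geq0}$ is concave and non-decreasing. For some $\rho_i\in[0,1]$, she maximizes $v_i(d_i)-\rho_ip_i$ subject to $p_i\leq c_i$ and $p_i\leq v_i(d_i)$. When $\rho_i=1$, the last constraint does not affect her best responses. \citet{KT26} proved the following for differentiable valuations and $\rho_i\in\{0,1\}$.

\begin{theorem}\label{thm:many}
In this setting, the allocation $\dd$ of any equilibrium satisfies $\LW(\xx)\leq2\,\LW(\dd)$ for all allocations $\xx$.
\end{theorem}

\begin{proof}
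Let $S_r=\sum_i s_{ir}$. The two constraints give~\eqref{eq:pay}, so it suffices to show that $\LW(\xx)\leq\LW(\dd)+\sum_rS_r$. Suppose otherwise. For $\theta\in(0,1)$, set $\pi_r=S_r/(1-\theta)$ if $S_r>0$, and $\pi_r=\theta$ if $S_r=0$. For small $\theta$ we still have $\LW(\xx)>\LW(\dd)+\sum_r\pi_r$, so some player $i$ has
\[
w_i(x_i)>w_i(d_i)+\sum_r\pi_rx_{ir}.
\]
Let her raise each signal $s_{ir}$ by $\theta\pi_rx_{ir}$. As before, this is within her budget, and $w_i(d_i)=v_i(d_i)$.

She now receives at least $(1-\theta)d_{ir}+\theta x_{ir}$ of each resource $r$. Indeed, if $S_r>0$, her signal is $\pi_r$ times this quantity and the total signal is at most $\pi_r$. If $S_r=0$, then $d_{ir}=0$, and she gets the whole resource unless $x_{ir}=0$. Her value therefore rises by at least $\theta\bigl(v_i(x_i)-v_i(d_i)\bigr)>\theta\sum_r\pi_rx_{ir}$, which is more than her extra payment. So she still pays at most her value and her objective strictly improves, a contradiction.
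\end{proof}

Our argument leaves open two questions raised by \citet{CV21}. The first is whether some mechanism attains $2-1/n$ exactly. The second is whether the bound of $2$ for the Kelly mechanism holds for coarse correlated or Bayes--Nash equilibria. In those settings, \eqref{eq:pay} holds only in expectation, so the deviating player need not have budget to spare in every outcome.

\begin{thebibliography}{99}

\bibitem[Aggarwal et~al.(2019)]{ABM19}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta.
Autobidding with constraints.
In \emph{Proceedings of WINE}, 2019.

\bibitem[Azar et~al.(2017)]{AFGR17}
Y.~Azar, M.~Feldman, N.~Gravin, and A.~Roytman.
Liquid price of anarchy.
In \emph{Proceedings of SAGT}, 2017. arXiv:1511.01132.

\bibitem[Br\^anzei et~al.(2017)]{BGM17}
S.~Br\^anzei, V.~Gkatzelis, and R.~Mehta.
Nash social welfare approximation for strategic agents.
In \emph{Proceedings of EC}, 2017. arXiv:1607.01569.

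\bibitem[Caragiannis et~al.(2026)]{CFS26}
I.~Caragiannis, D.~Fotakis, and S.~Skoulakis.
A unified framework for uniform-price resource allocation mechanisms.
arXiv:2606.06151, 2026.

\bibitem[Caragiannis and Voudouris(2016)]{CV16}
I.~Caragiannis and A.~A. Voudouris.
Welfare guarantees for proportional allocations.
\emph{Theory of Computing Systems}, 59(4), 2016. arXiv:1402.3447.

\bibitem[Caragiannis and Voudouris(2021)]{CV21}
I.~Caragiannis and A.~A. Voudouris.
The efficiency of resource allocation mechanisms for budget-constrained users.
\emph{Mathematics of Operations Research}, 46(2), 2021.
Statement numbers refer to arXiv:1707.03551.

\bibitem[Christodoulou et~al.(2016)]{CST16}
G.~Christodoulou, A.~Sgouritsa, and B.~Tang.
On the efficiency of the proportional allocation mechanism for divisible resources.
\emph{Theory of Computing Systems}, 59(4), 2016. arXiv:1507.07011.

\bibitem[Correa et~al.(2013)]{CSS13}
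J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses.
The price of anarchy of the proportional allocation mechanism revisited.
In \emph{Proceedings of WINE}, 2013.

\bibitem[Dobzinski and Paes~Leme(2014)]{DPL14}
S.~Dobzinski and R.~Paes~Leme.
Efficiency guarantees in auctions with budgets.
In \emph{Proceedings of ICALP}, 2014.

\bibitem[Johari and Tsitsiklis(2004)]{JT04}
R.~Johari and J.~N. Tsitsiklis.
Efficiency loss in a network resource allocation game.
\emph{Mathematics of Operations Research}, 29(3), 2004.

\bibitem[Kelly(1997)]{K97}
F.~P. Kelly.
Charging and rate control for elastic traffic.
\emph{European Transactions on Telecommunications}, 8(1), 1997.

\bibitem[Kim~Thang(2026)]{KT26}
N.~Kim~Thang.
Efficiency of proportional mechanisms in online auto-bidding advertising.
arXiv:2604.12799, 2026.

\bibitem[Syrgkanis and Tardos(2013)]{ST13}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
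In \emph{Proceedings of STOC}, 2013.

\end{thebibliography}

\end{document}
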